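\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{plain}
\newcommand{\repname}{}
\newtheorem*{repinner}{\repname}
\newenvironment{restated}[2]{\renewcommand{\repname}{#1 \ref{#2}}\begin{repinner}}{\end{repinner}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\voct}{v_{\mathrm{oct}}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1:}}

\begin{document}

\title{Almost All Virtual Knots Are TG-Hyperbolic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hyperbolic knots are not generic among classical prime knots ordered by crossing number. We prove that they are generic among virtual knots. We show that the number of oriented virtual knots of crossing number $n$ is asymptotic to $e^{-11/8}\,2^n(2n-1)!/n!$, and that almost all of them have volume $(v_*+o(1))n$ for a universal constant $v_*$. As a consequence, a typical composition of virtual knots is hyperbolic, its crossing number is additive, and its volume is additive to first order.
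\end{abstract}

\maketitle

\section{Introduction}

By work of Thurston \cite{Th}, a nontrivial knot in $S^3$ is a torus knot, a satellite knot or a hyperbolic knot. Hyperbolic knots dominate the tables, and it was conjectured that their proportion among prime knots of at most $n$ crossings tends to one \cite[p.~119]{Ad}. Belousov and Malyutin \cite{BM} disproved this, using the fact that a satellite torus can be tied into a diagram at the cost of a bounded number of crossings. An even more basic problem is to find the asymptotic number of knots of crossing number $n$ \cite[Section 5.3]{La2}. For prime alternating links, the growth rate was found in \cite{ST}.

Both questions make sense for the virtual knots of Kauffman \cite{Ka}. These are knots in thickened closed oriented surfaces $S\times I$, up to isotopy, orientation-preserving homeomorphism of $S$, and stabilization \cite{CKS}. Kuperberg \cite{Ku} proved that the representative of least genus is unique up to isotopy and such homeomorphisms. The \emph{crossing number} of a virtual knot is the least number of classical crossings in a diagram of it. Our knots are oriented, and mirror images are not identified. This convention matters only in Theorem \ref{thm:count}.

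A virtual knot $K$ is \emph{tg-hyperbolic} if it has a representative whose complement, with any boundary tori removed, carries a finite volume hyperbolic metric with totally geodesic boundary. Such a representative has least genus, so the volume $\vol(K)$ is an invariant \cite{AEG}. In \cite{AEG}, hyperbolicity was proved for prime alternating virtual knots and for some other families, and it was found that 115 of the 116 nontrivial virtual knots of at most four crossings are tg-hyperbolic. Adams and Simons \cite{AS} then showed that composition, which always destroys hyperbolicity for classical knots, can preserve it for virtual knots. This suggests that hyperbolic geometry should describe almost all virtual knots. Our main results confirm this and say what the description is.

\begin{restated}{Theorem}{thm:generic}
Among the virtual knots of crossing number at most $n$, the proportion that are tg-hyperbolic is $1-O(1/n)$.
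\end{restated}

\begin{restated}{Theorem}{thm:count}
The number of virtual knots of crossing number $n$ is asymptotic to
$$e^{-11/8}\,\frac{2^n\,(2n-1)!}{n!}.$$
\end{restated}

Let $\voct=3.66\dots$ be the volume of the regular ideal octahedron.

\begin{restated}{Theorem}{thm:volume}
There is a constant $v_*\in[\voct,2\voct]$ with the following property. For every $\varepsilon>0$, the proportion of virtual knots $K$ of crossing number $n$ that are tg-hyperbolic and satisfy $|\vol(K)-v_*n|<\varepsilon n$ tends to one.
\end{restated}

We obtain $v_*$ as the value of an explicit convex minimization problem on a random tree. We do not have a closed form for it.

These theorems concern knot types, so we must know when two diagrams represent the same knot. For this we use a class of diagrams called \emph{sparse}, defined in Section \ref{sec:sparse}. The class contains almost all diagrams, with no restriction on which strands pass over. It nevertheless shares the main properties of the class of alternating diagrams.

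\begin{restated}{Theorem}{thm:sparse}
Let $D$ be a reduced sparse diagram with $n$ crossings. Then its knot is tg-hyperbolic and has crossing number $n$. Any other reduced sparse diagram of this knot is obtained from $D$ by Type III Reidemeister moves on a set of disjoint triangular faces.
\end{restated}

Returning to the subject of \cite{AS}, we get the following.

\begin{restated}{Corollary}{cor:comp}
Choose virtual knots $K_1,K_2$ of crossing number $n$ uniformly and independently, and compose minimal diagrams of them along uniformly chosen edges. With probability tending to one, the composition is tg-hyperbolic, has crossing number $2n$, and has volume $(1+o(1))(\vol(K_1)+\vol(K_2))$.
\end{restated}

Random knots have been studied in many other models; see \cite{EZ} for a survey. The closest precedent for Theorem \ref{thm:volume} is the work of Petri and Raimbault \cite{PR} on random gluings of truncated tetrahedra, from which we take the idea of drilling edges of high degree. In their model the drilled manifold consists of regular octahedra, whereas here its geometry depends on the whole diagram. Hyperbolicity of lifts of filling curves in minimal position to Seifert fibered spaces was proved in \cite{CR}. Our triangulation is a collapsed form of D.~Thurston's octahedral decomposition (see \cite{KKY,ACM}). The use of lifts in Section \ref{sec:count} follows the treatment of curves on surfaces in \cite{HS}, and the probabilistic arguments use the methods of \cite{Bo} and \cite{AlS}.

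\section{Defining Sparse Diagrams}\label{sec:sparse}

A \emph{diagram} with $n$ crossings will mean a Gauss diagram on $2n$ labelled, equally spaced points of an oriented circle. The points are paired by signed arrows, each running from an overcrossing to an undercrossing. There are
$$N_n=2^n(2n)!/n!$$
diagrams, and rotating a diagram does not change its knot. A diagram $D$ determines a 4-valent ribbon graph, with the crossings as vertices and the $2n$ arcs of the circle as edges. Capping it with disks gives a closed oriented surface $S$ and a knot $K\subset S\times I$. The disks are the \emph{faces} of $D$.

An \emph{overpass} of length $k$ is a maximal run of $k$ consecutive overcrossings along $K$. It runs along $k+1$ edges. The first and last of these join an overcrossing to an undercrossing, and such edges are called \emph{transitions}. \emph{Underpasses} are defined in the same way, and a \emph{bridge} is an overpass or an underpass.

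A diagram is \emph{reduced} if no face is a monogon and both sides of every bigon are transitions. A triangular face is \emph{movable} if it admits a Type III move. This is the case for six of the eight choices of its crossings.

\begin{definition}
A diagram is \emph{$L$-sparse} if every connected subgraph with at most $3L$ vertices contains at most one cycle. It is \emph{sparse} if it is $20$-sparse. Given $L$, a face is \emph{short} if it has at most $L$ sides, and \emph{long} otherwise.
\end{definition}

\begin{lemma}\label{lem:apart}
In an $L$-sparse diagram, the short faces are bounded by disjoint simple cycles. If a non-backtracking path of at most $L$ edges starts on a short face and its first edge is not a side of that face, then it does not end on a short face.
\end{lemma}

\begin{proof}
The boundary of a face turns at every vertex, so it never backtracks, and it uses each directed edge at most once. In a graph with only one cycle, such a closed walk goes once around the cycle. This cycle turns toward the face at each vertex, so it bounds no other face. If two short faces met, or if there were a path as described, we would obtain a connected subgraph with at most $3L$ vertices and two cycles.
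\end{proof}

In particular, a sparse diagram with the least number of crossings for its knot is reduced, since otherwise a Type I or Type II move would apply. Call a diagram \emph{rigid} if no nontrivial rotation carries more than half of its arrows to arrows of the same diagram, ignoring signs.

\begin{lemma}\label{lem:random}
Let $D$ be chosen uniformly among diagrams with $n$ crossings.
\begin{enumerate}
\item For fixed $L$, the probability that $D$ is not $L$-sparse is $O(1/n)$.
\item The numbers of monogons, of bigons whose sides are not transitions, and of movable triangles converge jointly to independent Poisson variables with means $1$, $1/4$ and $1/4$.
\item The probability that $D$ is not rigid is at most $2n/\lfloor n/10\rfloor!$.
\item For each fixed radius, the empirical distribution of the neighborhoods of crossings converges in probability to the distribution of the neighborhood of the root in a random 4-valent tree. In this tree, each edge leading away from the root arrives as the overstrand or the understrand with probability $1/2$, independently. In particular, its bridges are almost surely finite.
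\end{enumerate}
\end{lemma}

\begin{proof}
Consider a subgraph with $v$ vertices and $e$ edges, where $v$ is bounded. Its edges group the $2v$ endpoints of its arrows into $2v-e$ runs of consecutive points. There are $O(n^{2v-e})$ ways to place these runs, and the required arrows are present with probability $O(n^{-v})$. So the expected number of such subgraphs is $O(n^{v-e})$. This proves (1).

A face bounded by a simple cycle of length $m$ is given by a cyclic sequence of $m$ directed arcs of the circle with distinct endpoints. There are $(1+o(1))(4n)^m/m$ such sequences. Each corner prescribes one pairing of points and one of the two cyclic orders at that crossing, so a sequence occurs with probability $(1+o(1))(4n)^{-m}$. The expected number of such faces therefore tends to $1/m$. Which strand passes over is independent of the pairing and the cyclic orders. This gives the means $1$, $\frac12\cdot\frac12$ and $\frac13\cdot\frac68$. The same count applies to tuples of disjoint faces. All other tuples span subgraphs with $e>v$ and contribute $O(1/n)$. Hence the joint factorial moments converge to the Poisson ones, proving (2).

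For (3), fix a nontrivial rotation $\rho$. It fixes no arrow. If it carries more than half of the arrows to arrows, then $D$ contains $j=\lfloor n/10\rfloor$ disjoint pairs of arrows $\{c,\rho c\}$. There are at most $(2n)^{2j}/j!$ choices for these pairs, and each choice is present with probability at most $(2n)^{-2j}$. Now sum over $\rho$.

For (4), reveal the arrows near two random crossings one at a time. With probability tending to one, the two neighborhoods are disjoint trees, and each new point is the head or the tail of its arrow with equal probability. So the first and second moments of the empirical frequencies converge.
\end{proof}

\section{Proving TG-Hyperbolicity}\label{sec:hyp}

In this section $D$ may be a link diagram on a closed oriented surface $S$. We assume that its faces are disks and that each component has both overcrossings and undercrossings. Let $M$ be the exterior of the link $K$. We label a vertex of an ideal tetrahedron $T$, $B$ or $K$ according as it lies on the top $S\times\{1\}$, on the bottom $S\times\{0\}$, or on the link.

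\subsection{A Triangulation}

\begin{lemma}\label{lem:tri}
There is an ideal triangulation $\mathcal T$ of $M$ with one tetrahedron $TTBB$ at each crossing and two tetrahedra $KTTB$, $KBBT$ at each transition. Its edges are as follows.
\begin{enumerate}
\item Each face gives a \emph{face edge} of type $TB$. It occurs once in the tetrahedron at each corner of the face, and once in each of the two tetrahedra at each side that is a transition.
\item Each overpass gives an edge $t$ of type $TT$. It occurs in the tetrahedra at the crossings of the overpass and in the tetrahedra $KTTB$ at its two transitions.
\item Each overpass gives an edge of type $KT$. It accounts for all three edges of this type at each of the two transitions.
\item Each underpass gives an edge $b$ of type $BB$ and an edge of type $KB$, in the same way.
\end{enumerate}
\end{lemma}

\begin{proof}
The face edges are the vertical arcs over the centers of the faces. The vertical squares over the edges of the dual graph cut $S\times I$ into cubes, one for each crossing. Thicken the square at each transition to a slab. Arrange that $K$ runs near the top along overpasses, runs near the bottom along underpasses, and changes level only in the slabs.

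Enclose each overpass in a tunnel running from slab to slab. The tunnel is the product of a half-disk with an interval, and its flat side lies in the top surface. Treat the underpasses likewise. The complement of $K$ in a tunnel is the product of a once-punctured half-disk with an interval, and we collapse the interval. The curved side of the half-disk becomes the edge $t$ or $b$.

A cube with its two tunnels removed is now a truncated tetrahedron. It has two truncated vertices in the top and two in the bottom, and its four faces lie in the four squares. Its edges are $t$, $b$ and four face edges.

A slab is a ball meeting $K$ in an unknotted arc that joins two half-disks in its boundary. The rest of its boundary is an annulus. After collapsing the thickened face edges, this annulus consists of two truncated triangles, $TTB$ and $BBT$, which share the two face edges. Since the arc is unknotted, its exterior in the slab is the product of this annulus with an interval. Coning the triangles to $K$ gives the tetrahedra $KTTB$ and $KBBT$. The cone on $t$ is the punctured half-disk, which contains the edge $KT$ and is glued to the half-disk at the other end of the overpass. The same holds for $b$.
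\end{proof}

\subsection{An Angle Structure}

We use the following criterion \cite[Theorem 2.2]{La1}. Suppose that an ideal triangulation of a compact orientable 3-manifold is assigned positive dihedral angles, summing to at most $\pi$ at each vertex of each tetrahedron and to $2\pi$ around each edge. Then the manifold is tg-hyperbolic.

\begin{theorem}\label{thm:angle}
Suppose that $D$ is reduced and that no crossing has two corners in faces with at most $20$ sides. Then $M$ is tg-hyperbolic.
\end{theorem}

\begin{proof}
\step{Face edges} We assign an angle $x$ to each corner of a face. We also assign an angle $y$ to each side that is a transition, to be used in both tetrahedra there. For a face with $m\geq3$ sides, take $x=2\pi/m$ and $y=0$. For a bigon, take $x=0$ and $y=\pi/2$. In both cases the total is $2\pi$.

At a crossing $c$, let $s_c$ be the largest sum of the angles at two adjacent corners. At a transition $e$, let $s_e=y+y'$ be the sum of the angles for its two faces. The hypothesis gives $s_c\leq 2\pi/3+2\pi/21<\pi$ and $s_e\leq\pi/2$. We claim that each bridge satisfies
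\begin{equation}\label{eq:slack}
\sum_c(\pi-s_c)+\sum_e(\pi-s_e)>2\pi,
\end{equation}
where $c$ runs over its crossings and $e$ over its two transitions. Indeed, $s_e=0$ unless $e$ is a side of a bigon. In that case the crossing $c$ at that end of the bridge is a vertex of the bigon, so $\pi-s_c\geq\pi-4\pi/21>s_e$. If both transitions are sides of bigons, then the two end crossings are distinct by hypothesis. This proves \eqref{eq:slack}.

Now perturb the angles at each face edge so that they are positive and still sum to $2\pi$. The strict inequalities $s_c<\pi$, $s_e<\pi$ and \eqref{eq:slack} persist.

\step{The edges $t$ and $b$} By \eqref{eq:slack}, we can choose positive angles around each such edge that sum to $2\pi$, are less than $\pi-s_c$ at crossings, and are less than $\pi-s_e$ at transitions. Each vertex of a tetrahedron $TTBB$ meets one of these edges and the face edges at two adjacent corners. So its angle sum is less than $\pi$.

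\step{The edges at $K$} In a tetrahedron $KTTB$, let the face edges at the two vertices $T$ have angles $y$ and $y'$. Give the edges from $K$ to these vertices the angles $y'+\delta$ and $y+\delta$ respectively. Give the edge $KB$ the angle $\pi-s_e-2\delta$. The sum at $K$ is $\pi$ and the sum at $B$ is $\pi-2\delta$. For small $\delta>0$, the sums at the vertices $T$ are less than $\pi$. Treat $KBBT$ in the same way with the same $\delta$. Then each transition contributes $\pi$ to its edge $KT$ and $\pi$ to its edge $KB$, so these edges have total angle $2\pi$.
\end{proof}

By Lemma \ref{lem:apart}, the theorem applies to every reduced sparse diagram.

\section{Counting Virtual Knots}\label{sec:count}

\subsection{Lifts of a Sparse Diagram}

Let $D$ be reduced and sparse, and lift it to the universal cover $\widetilde S$. A \emph{line} is the projection to $\widetilde S$ of a lift of $K$.

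\begin{lemma}\label{lem:lines}
The surface $S$ has genus at least two, and the following hold.
\begin{enumerate}
\item Lines are properly embedded copies of $\mathbb R$, and distinct lines have no common endpoint at infinity.
\item Two lines meet at most twice. If they meet twice, the two crossings are the vertices of a bigon face.
\item If three lines meet pairwise, then each pair meets once, and the three crossings are the vertices of a triangular face.
\item If a face has two sides $e,e'$ on the same line, then the endpoint of $e$ nearer to $e'$ is a vertex of a bigon.
\end{enumerate}
\end{lemma}

\begin{proof}
Give a face with $m$ sides the charge $1-m/4$. Only bigons and triangles have positive charge, which is at most $1/2$. Let each of them pass its charge to a face with which it shares a side. By Lemma \ref{lem:apart}, the receiving face has $m>20$ sides and receives at most $m/20$ times. Its final charge is at most $1-m/4+m/40<0$. The total charge on $S$ is $\chi(S)$, and some face has more than $20$ sides, so $\chi(S)<0$.

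Now take a simple closed curve in the lifted diagram that turns at no more than three crossings. It bounds a disk $R$. By Euler's formula, the total charge in $R$ is $1-(i-j)/4>0$, where $i$ and $j$ count convex and reflex corners. If $R$ had more than one face, each bigon and triangle in $R$ could pass its charge to a face in $R$, and the total would be at most zero. Hence \emph{every such curve bounds a single face}.

There are no monogons, so a line neither closes up nor crosses itself. Suppose that two lines meet more than once. Any two intersection points that are consecutive on the first line cut off a simple closed curve with two corners, and hence a bigon face. Bigons are disjoint, which gives (2).

If the homotopy class of $K$ were a proper power $\gamma^p$, the curve would lift to a closed curve winding $p$ times around the annulus $\widetilde S/\langle\gamma\rangle$. That curve crosses itself, so two lines invariant under $\gamma^p$ would meet infinitely often. Thus the class is primitive. Distinct lines then follow distinct axes of the surface group, which gives (1).

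For (3), take a shortest closed path made of one arc from each of the three lines. It is simple, so it bounds a triangular face. No bigon shares a vertex with this triangle, so each pair of lines meets only once.

For (4), join $e$ to $e'$ by an arc in the face. Together with a segment of the line, this arc bounds a disk. The other line through the given endpoint enters the disk and can leave it only through the segment. Now apply (2).
\end{proof}

The two crossings of a bigon have the same sign, because $D$ is reduced. Define the linking number of two lifts of $K$ to be half the sum of the signs of the crossings between them. It is $0$, $\pm\frac12$ or $\pm1$ according as their lines meet zero, one or two times.

An isotopy of $K$ moves each lift a bounded distance. By (1), any two or three given lifts therefore have disjoint projections outside a fixed compact set throughout the isotopy. So linking numbers are isotopy invariants. So is the link homotopy class of the tangle formed by three lifts, since their ends can be straightened independently when each strand is allowed to pass through itself.

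\begin{theorem}\label{thm:sparse}
Let $D$ be a reduced sparse diagram with $n$ crossings. Then its knot is tg-hyperbolic and has crossing number $n$. Any other reduced sparse diagram of this knot is obtained from $D$, up to rotation, by Type III Reidemeister moves on a set of disjoint triangular faces.
\end{theorem}

\begin{proof}
Hyperbolicity is Theorem \ref{thm:angle}, and it implies that $S$ has least genus. A diagram with the least number of crossings also has a surface of least genus \cite{Ma,BR}. By Kuperberg's theorem, we may regard it as a diagram on $S$ of a knot isotopic to $K$. The deck group acts freely on pairs of distinct lifts, and an orbit of pairs with linking number $\lambda$ accounts for at least $2|\lambda|$ crossings. These numbers add up to $n$, so the crossing number is $n$.

Let $D'$ be another reduced sparse diagram of the knot. Again we may put it on $S$ and identify its lines with those of $D$, preserving endpoints and linking numbers. So the same pairs of lines meet, the same number of times and with the same signs. For each pair, the cyclic order of the four endpoints determines how the two lines run through their crossings, and the signs then determine which passes over. It remains to compare the order in which a line $a$ meets two other lines $p$ and $q$.

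\step{The lines $p$ and $q$ are disjoint} Suppose that $p$ meets $a$ once. Then $q$ meets $a$ before or after $p$ does according to the side of $p$ on which $q$ lies, and this is determined by the endpoints. The same holds if $q$ meets $a$ once.

Otherwise both lines form bigons with $a$. In $D$, let $r$ be the line through the first crossing on $a$ after the bigon of $p$, in the direction of the bigon of $q$. By Lemma \ref{lem:apart}, that crossing is not on a bigon, so $r$ meets $a$ once. By Lemma \ref{lem:lines}(3), $r$ is disjoint from $p$ and $q$. Comparing each of $p$ and $q$ with $r$ shows that their order is the same in $D'$.

\step{The lines $p$ and $q$ meet} The three lines bound a triangle in each diagram. Given the endpoints and the crossings, they form one of the two braids
$$\sigma_1^i\sigma_2^j\sigma_1^k,\qquad \sigma_2^k\sigma_1^j\sigma_2^i,\qquad i,j,k\in\{\pm1\}.$$
Unless $i=k\neq j$, these differ by a Type III move. If $i=k\neq j$, the product of one with the inverse of the other is $(\sigma_1^i\sigma_2^{-i})^3$. Its closure is the Borromean rings, which is not link homotopic to the unlink \cite{Mi}. So in this case $D$ and $D'$ contain the same braid.

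Thus the two diagrams differ only by Type III moves on movable triangles, and these triangles are disjoint.
\end{proof}

The proof also shows that the number $\tau(D)$ of movable triangles depends only on the knot.

\subsection{The Number of Virtual Knots}

A rigid diagram has $2n$ distinct rotations. By Lemma \ref{lem:random}(3), a rotation-invariant set of $pN_n$ diagrams therefore represents at most
\begin{equation}\label{eq:transfer}
\big(p+O(n^{-2})\big)\frac{N_n}{2n}
\end{equation}
knots.

\begin{theorem}\label{thm:count}
The number of virtual knots of crossing number $n$ is asymptotic to $e^{-11/8}\,2^n(2n-1)!/n!$.
\end{theorem}

\begin{proof}
Let $\Sigma_n$ be the sum of $2^{-\tau(D)}$ over all reduced sparse diagrams with $n$ crossings. Call the $2^{\tau(D)}$ diagrams obtained from $D$ by moving a set of its movable triangles its \emph{variants}. By Theorem \ref{thm:sparse}, only knots of crossing number $n$ contribute to $\Sigma_n$, and each contributes at most $2n$.

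Suppose that a knot has a minimal diagram $D$ that is rigid and $60$-sparse. We claim that it contributes exactly $2n$. Take a connected subgraph of a variant, and add all the moved triangles that it meets. This at most triples its number of vertices, and the result corresponds to a connected subgraph of $D$ with the same numbers of vertices and edges. So every variant is sparse. Being minimal, it is also reduced.

By Lemma \ref{lem:apart}, fewer than a quarter of the crossings of $D$ lie on triangles. A nontrivial rotation taking one variant to another would therefore carry more than half of the arrows of $D$ to arrows of $D$. So the $2n\cdot2^{\tau(D)}$ rotations of the variants are distinct, which proves the claim.

By Lemma \ref{lem:random} and \eqref{eq:transfer}, only $O(N_n/n^2)$ knots of crossing number $n$ have no such minimal diagram. So the number we want is $\Sigma_n/2n+O(N_n/n^2)$. Finally, Lemma \ref{lem:random}(1) and (2) give
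$$\frac{\Sigma_n}{N_n}\longrightarrow e^{-1}\,e^{-1/4}\sum_{j\geq0}2^{-j}\,e^{-1/4}\frac{(1/4)^j}{j!}=e^{-11/8},$$
and $N_n/2n=2^n(2n-1)!/n!$.
\end{proof}

Combining this with \eqref{eq:transfer} lets us pass from diagrams to knots.

\begin{corollary}\label{cor:transfer}
Suppose that a rotation-invariant property fails for a proportion $p_n$ of the diagrams with $n$ crossings. Then it holds for every minimal diagram of all but a proportion $O(p_n+n^{-2})$ of the knots of crossing number $n$.
\end{corollary}

\begin{theorem}\label{thm:generic}
Among the virtual knots of crossing number at most $n$, the proportion that are tg-hyperbolic is $1-O(1/n)$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:count}, the knots of crossing number less than $n$ form a proportion $O(1/n)$. By Corollary \ref{cor:transfer} and Lemma \ref{lem:random}(1), all but a proportion $O(1/n)$ of the others have a sparse minimal diagram. This diagram is reduced, so Theorem \ref{thm:sparse} applies.
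\end{proof}

\section{Volumes}\label{sec:vol}

In the first three subsections, $D$ is a reduced $L$-sparse diagram with $n$ crossings, where $L$ exceeds a large absolute constant. We first drill out the edges of the long faces. We then find the geometry of the drilled manifold away from the short faces, and express its volume as the minimum of a convex function.

\subsection{Drilling the Long Faces}

Let $M_L$ be the complement in $S\times I$ of $K$ and the face edges of all long faces.

\begin{lemma}\label{lem:drill}
The manifold $M_L$ has a finite volume hyperbolic metric with totally geodesic boundary in which the removed edges are rank one cusps. Moreover,
$$\big(1-O(L^{-2})\big)\vol(M_L)\leq\vol(K)\leq\vol(M_L).$$
\end{lemma}

\begin{proof}
Take a finite regular branched cover of $S$ whose branch set is exactly the set of centers of long faces. The lifted link diagram satisfies the hypotheses of Theorem \ref{thm:angle}. So the double of its complement along the top and bottom is hyperbolic, and we may assume that the deck group acts on it by isometries \cite{DL}. The doubled branch locus consists of fixed circles of isometries, so it is a union of disjoint simple closed geodesics. The complement of such a union is hyperbolic \cite{Sa,Ag}. It finitely covers the double of $M_L$, which is therefore hyperbolic as well. The reflection of this double gives the required metric.

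The universal cover of $M_L$ is a convex subset of $\mathbb H^3$ bounded by planes. In the upper half-space model, we identify each plane with the disk that it cuts off from this subset. These disks have disjoint interiors. Each lifted vertex $T$ or $B$ of a tetrahedron determines one of them, and the two disks at the ends of a removed face edge are tangent at its cusp point.

Put the cusp of a long face $f$ at infinity. Its two disks $T$ and $B$ become half-planes, and we scale so that the strip between them has width one. The meridian of the face edge translates the strip by some distance $w$.

Consider a corner of $f$ such that neither its crossing nor the two neighboring crossings on $\partial f$ lie on a short face. By Lemma \ref{lem:apart}, there are at least $L-6$ such corners. The tetrahedron at this corner has two further disks $T'$ and $B'$, where $T'$ is tangent to $B$, $B'$ is tangent to $T$, and $T'$ is tangent to $B'$. The first two points of tangency are the cusp points of the faces across the two sides at this corner.

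In $\widetilde S$, the face across such a side is different from $f$ and shares no other side with $f$. Indeed, a second common side would lie on the same line as the first, contradicting Lemma \ref{lem:lines}(4). So the points of tangency are finite, and different sides give points that are distinct modulo the meridian. The disks $T'$ and $B'$ together span the strip, so one of them has diameter at least $1/2$. Each disk arises from at most two corners. Comparing areas gives $w\geq\frac{\pi}{16}\cdot\frac{L-6}{2}\geq L/16$.

In the double, this cusp also has a translation of length $2$ across the strip. By the Shimizu--Leutbecher lemma, the cusp neighborhoods on which these translations have length one are embedded and disjoint. On them, the meridians have length at least $L/32$. Filling the meridians gives the double of the complement of $K$. Dehn filling does not increase volume, and filling slopes of length at least $\ell>2\pi$ multiplies it by at least $(1-(2\pi/\ell)^2)^{3/2}$ \cite[Theorem 1.1]{FKP}.
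\end{proof}

\subsection{The Geometry of an Overpass}

The triangulation $\mathcal T$ need not be geometric, so we modify it. Fix an overpass of length $k$ and number its edges $0,\dots,k$ along $K$. The $k+2$ tetrahedra around its edge $t$ form a bipyramid. The apexes are the ends $T,T'$ of $t$, and the equator is a polygon with vertices $K,B_0,\dots,B_k$. The vertex $B_i$ is joined to $T$ and $T'$ by the face edges on the two sides of edge $i$.

Remove $t$, and divide the bipyramid into the $2k$ tetrahedra $KTB_{i-1}B_i$ and $KT'B_{i-1}B_i$. Together with the tetrahedra $KBBT$ at the two transitions, these form the \emph{block} of the overpass. The blocks make up a new triangulation $\mathcal T'$. Each of its tetrahedra has one vertex $K$, two face edges, and one edge $b$.

The corners at $K$ of a block form an annulus in the cusp torus. The vertices $B_0$ and $B_k$ lie on its boundary, while $T=T'$ and $B_1,\dots,B_{k-1}$ lie in its interior. A block meets the edges $b$ in $k+2$ \emph{slots}, one at each crossing and one at each transition. Each slot belongs to one overpass and one underpass, and we then call these two bridges \emph{adjacent}. This makes the set of bridges into a graph.

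\begin{definition}
Let $\mathcal A_k$ be the polytope of assignments of nonnegative dihedral angles to the tetrahedra of a block of length $k$ such that:
\begin{enumerate}
\item the angles at face edges are zero;
\item the angles sum to $\pi$ at each vertex $K$, and to at most $\pi$ at the other vertices;
\item the total angle is $2\pi$ at each interior vertex of the annulus and $\pi$ at each boundary vertex.
\end{enumerate}
For $\alpha\in\mathcal A_k$, let $\theta_j(\alpha)\leq2\pi$ be the total angle in slot $j$.
\end{definition}

Lift $\mathcal T'$ to the universal cover of $M_L$, and straighten each tetrahedron in the projective model. That is, send a vertex $K$ to its cusp point, send a vertex $T$ or $B$ to the pole of its plane, take the convex hull, and truncate along the planes.

Call a bridge \emph{good} if none of its crossings lies on a short face. Call an overpass \emph{regular} if it and all the adjacent underpasses are good.

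\begin{lemma}\label{lem:block}
The straightened tetrahedra in the block of a regular overpass are positively oriented, and their angles lie in $\mathcal A_k$. The edge $b$ of a good underpass has length at most $5$. If all the adjacent overpasses are regular, then the angles around $b$ sum to $2\pi$.
\end{lemma}

\begin{proof}
Put the cusp of $K$ at infinity so that the meridian is $z\mapsto z+1$ and $\operatorname{Im}z$ increases in the direction of $K$. Every disk has radius at most $1/2$, since its interior is disjoint from that of its translate.

\step{Order along a bridge} For a good overpass, we may center $T$ at $0$ and take $T'=T+1$. Each disk $B_i$ is tangent to both, so its center is $\frac12+\sqrt{-1}\,y_i$ for some real $y_i$.

The plane $T$ is the universal cover of the punctured top surface. The points where its circle touches $B_i$ and $B_i-1$ are the lifted centers of the two faces beside edge $i$. These $2k+2$ points are distinct, by Lemma \ref{lem:lines}(4) and because a line separates $\widetilde S$. They are joined to the projection of the overpass by disjoint arcs. So they occur around the circle in the order
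$$B_0,\ \dots,\ B_k,\ B_k-1,\ \dots,\ B_0-1,$$
with the orientation induced from $M$. This says that $y_0<\dots<y_k$, and that the tetrahedra $KTB_{i-1}B_i$ and $KT'B_{i-1}B_i$ are positively oriented. The same ordering holds for a good underpass, with top and bottom exchanged.

\step{Transitions} For a regular overpass, we claim that $y_0<0<y_k$. Suppose that $y_0\geq0$. Write $r(X)$ for the radius of a disk $X$. Since $B_1$ is tangent to $T$ and does not overlap $B_0$,
$$r(T)+r(B_1)=\sqrt{\tfrac14+y_1^2}>y_1-y_0\geq r(B_0)+r(B_1).$$
So $r(T)>r(B_0)$. Now apply the ordering to the preceding underpass. It has a disk $T''$ that is tangent to $B_0$ and centered at $\sqrt{-1}\,y$ with $y<0$. Since $T''$ does not overlap $T$,
$$r(B_0)+r(T'')=\sqrt{\tfrac14+(y_0-y)^2}>-y\geq r(T)+r(T'').$$
So $r(B_0)>r(T)$, a contradiction. The proof that $y_k>0$ is the same.

Hence the cusp triangles of the block and their translates tile the strip $y_0\leq\operatorname{Im}z\leq y_k$. This proves the first assertion.

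\step{The length of $b$} Let the bottom disks of a good underpass have radius $r$, so that the length $\ell$ of $b$ satisfies $\cosh(\ell/2)=1/(2r)$. Its first and last top disks are each tangent to two consecutive bottom disks. Their radii are at least $\frac12-r$. Their radii are also at most $\frac12$, so their centers lie within $\sqrt{r+r^2}$ of the midpoint between the two bottom disks. They do not overlap, so $1-2r\leq2\sqrt{r+r^2}$. Thus $r\geq1/8$ and $\ell<5$.

\step{The angle around $b$} We read the angles in the plane at one end of $b$. The slots at the crossings contribute the oriented angles between rays to consecutive points of tangency. These points are in cyclic order, so those angles total less than $2\pi$. Each of the two transitions contributes less than $\pi$. The full sum is a positive multiple of $2\pi$, so it equals $2\pi$.
\end{proof}

\subsection{A Convex Formula for the Volume}

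We need the following facts about truncated tetrahedra with one ideal and three hyperideal vertices \cite{Sp}. The volume $V$ is a concave function of the dihedral angles, and it extends continuously to the closed polytope of angles. It satisfies the Schl\"afli formula $dV=-\frac12\sum_e\ell_e\,d\alpha_e$, where edges into the ideal vertex are measured to a horosphere. So if one such tetrahedron has angles $\alpha^*$ and edge lengths $\ell^*$, then
\begin{equation}\label{eq:support}
V(\alpha)\leq V(\alpha^*)-\tfrac12\sum_e\ell_e^*\,(\alpha_e-\alpha_e^*)
\end{equation}
for all $\alpha$ in the closed polytope. By continuity, this also holds when some of the truncating planes are tangent. The corresponding edges then have length and angle zero.

\begin{definition}
For $\alpha\in\mathcal A_k$, let $V(\alpha)$ be the total volume of the $2k+2$ tetrahedra. For $\ell\in[0,5]^{k+2}$, set
$$E_k(\ell)=\max_{\alpha\in\mathcal A_k}\Big(V(\alpha)+\tfrac12\sum_j\theta_j(\alpha)\,\ell_j\Big).$$
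For any diagram $D$, assign a number $\ell_b\in[0,5]$ to each underpass, and give each slot the number of its underpass. The \emph{energy} of this assignment is
$$\sum_{\text{overpasses}}E_k(\ell)\;-\;\pi\sum_{\text{underpasses}}\ell_b.$$
Let $\Lambda(D)$ be the minimum energy.
\end{definition}

The function $E_k$ is convex, is $\pi$-Lipschitz in each variable, and has size $O(k)$. Let $\beta_L(D)$ be the total length of the bridges that lie within distance two of a bridge that is not good.

\begin{theorem}\label{thm:formula}
There is an absolute constant $C$ such that, for all large $L$, every reduced $L$-sparse diagram with $n$ crossings satisfies
$$|\vol(K)-\Lambda(D)|\leq C\big(n/L^2+\beta_L(D)\big).$$
\end{theorem}

\begin{proof}
We first show that $\vol(M_L)$ is the sum of the signed volumes of the straightened tetrahedra. Represent the vertices in Minkowski space by outward unit normals and future null vectors. All of these have negative inner product with any fixed interior point of the universal cover. So the convex hulls are defined, and they agree on common faces.

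Each truncated tetrahedron, degenerate or not, is the convex hull of at most twelve points in the closure of the universal cover. It therefore has bounded volume, and it is compact apart from pieces running out the cusps. The signed sum of these tetrahedra is a locally finite cycle in the interior of $M_L$, so it covers almost every point with the same multiplicity. Far out in the cusp of $K$, this multiplicity is the degree of a self-map of the torus that induces the identity on $\pi_1$. Hence it is one.

It follows that $\vol(M_L)=O(n)$. Moreover, if $W$ is the total volume of the regular blocks, then $\vol(M_L)=W+O(\beta_L)$.

Next, let $\alpha^*$ and $\ell^*$ be the angles and slot lengths of a regular block. Add the inequalities \eqref{eq:support} over its tetrahedra, using one horosphere for all of them. The face edges contribute nothing. The terms from the edges at $K$ cancel, since the total angle at each vertex of the annulus is fixed on $\mathcal A_k$. Thus $\alpha^*$ attains the maximum that defines $E_k(\ell^*)$. In other words,
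$$E_k(\ell)\geq V(\alpha^*)+\tfrac12\sum_j\theta_j(\alpha^*)\,\ell_j\quad\text{for all }\ell,\qquad\text{with equality at }\ell=\ell^*.$$

Sum this over the regular blocks. By Lemma \ref{lem:block}, the linear terms cancel the term $-\pi\ell_b$ for each good underpass whose adjacent overpasses are all regular. The remaining blocks and underpasses contribute $O(\beta_L)$. So every assignment has energy at least $W-O(\beta_L)$. The assignment that gives each good underpass its true length, and every other underpass the value zero, has energy at most $W+O(\beta_L)$. Thus $\Lambda(D)=\vol(M_L)+O(\beta_L)$, and Lemma \ref{lem:drill} completes the proof.
\end{proof}

\subsection{The Volume of a Typical Knot}

The \emph{$r$-neighborhood} of a bridge records the bridges within distance $r$ of it, their ordered slots, and the way these slots are shared among them. A \emph{local rule} $g$ assigns to each underpass a number in $[0,5]$ that depends only on its $r$-neighborhood, for some fixed $r$.

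Divide the energy term of each bridge equally among its crossings. Each crossing then receives a bounded amount, which is determined by finitely many nearby bridges. By Lemma \ref{lem:random}(4), the energy of $g$ on a random diagram, divided by $n$, converges in probability to a constant $e(g)$. This constant is the expected amount received by the root of the random tree. Define
$$v_*=\inf_g e(g).$$

\begin{lemma}\label{lem:lln}
For a uniformly chosen diagram with $n$ crossings, $\Lambda(D)/n$ converges to $v_*$ in probability.
\end{lemma}

\begin{proof}
The ratio $\Lambda(D)/n$ is bounded. For each $\varepsilon>0$, it is at most $v_*+\varepsilon$ with probability tending to one, since we may use a local rule. So it suffices to show that $\liminf\mathbb E\Lambda(D)/n\geq v_*$.

Choose a minimizing assignment $\ell$ for each diagram. Consider the space of pairs consisting of a diagram and one of its slots, giving each pair the weight $1/(nN_n)$. Its total mass is at most $3$, and $\ell$ is a function on it. Let $g_r$ be the conditional expectation of $\ell$ given the $r$-neighborhood of the underpass of the slot. Let $h_r$ be its conditional expectation given the $r$-neighborhood of the overpass, together with the position of the slot in that overpass.

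Since $\ell$ is constant on the slots of an underpass, $g_{r+1}$ is unchanged if we also condition on the position of the slot in the underpass. The information defining $h_r$ therefore lies between that defining $g_{r-1}$ and that defining $g_{r+1}$. By orthogonality of martingale increments,
$$\sum_{r\geq1}\|h_r-g_{r+1}\|_2^2\leq\sum_{r\geq1}\|g_{r+1}-g_{r-1}\|_2^2\leq150.$$
Given $R$, we can thus choose $r\leq R$ with $\|h_r-g_{r+1}\|_1=O(R^{-1/2})$.

By Jensen's inequality, replacing $\ell$ by $h_r$ in the convex functions $E_k$ does not increase the expectation of their sum. Replacing $h_r$ by $g_{r+1}$ then costs $O(nR^{-1/2})$, by the Lipschitz bound. The expectation of $\sum_b\ell_b$ is unchanged when $\ell$ is replaced by $g_{r+1}$, because the number of slots of an underpass is determined by its neighborhood. So $g_{r+1}$ is a local rule of radius at most $R+1$ whose expected energy is at most $\mathbb E\Lambda(D)+O(nR^{-1/2})$.

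This rule depends on $n$. Take a subsequence realizing the $\liminf$, along which $r$ is constant and the rules converge pointwise to a rule $g$. By Lemma \ref{lem:random}(4) and bounded convergence,
$$v_*\leq e(g)\leq\liminf\mathbb E\Lambda(D)/n+O(R^{-1/2}).$$
Now let $R\to\infty$.
\end{proof}

\begin{theorem}\label{thm:volume}
We have $\voct\leq v_*\leq2\voct$. For every $\varepsilon>0$, the proportion of virtual knots $K$ of crossing number $n$ that are tg-hyperbolic and satisfy $|\vol(K)-v_*n|<\varepsilon n$ tends to one.
\end{theorem}

\begin{proof}
Fix $L$ so large that $C/L^2<\varepsilon/3$. By Lemma \ref{lem:random}(1), a random diagram is $L$-sparse with probability tending to one. The limiting tree has finite bridges and no cycles, so $\beta_L(D)/n\to0$ in probability by Lemma \ref{lem:random}(4). By Lemma \ref{lem:lln}, $\Lambda(D)/n\to v_*$ in probability. Corollary \ref{cor:transfer} gives the same three properties for the minimal diagrams of almost all knots. These diagrams are reduced, so Theorem \ref{thm:formula} gives the estimate.

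For the same reason, a typical minimal diagram has $o(n)$ faces, so $|\chi(S)|=n-o(n)$. Miyamoto's inequality \cite{Miy} gives $\vol(K)\geq\voct|\chi(S)|$, and $\vol(K)\leq2\voct n$ by \cite{ACM}. These give the bounds on $v_*$.
\end{proof}

\section{Composition and Explicit Examples}

To compose two diagrams, we cut an edge of each and rejoin the four ends so that the orientations match.

\begin{corollary}\label{cor:comp}
Choose virtual knots $K_1,K_2$ of crossing number $n$ uniformly and independently, and compose minimal diagrams of them along uniformly chosen edges. With probability tending to one, the composition is tg-hyperbolic, has crossing number $2n$, and has volume $(1+o(1))(\vol(K_1)+\vol(K_2))$.
\end{corollary}

\begin{proof}
Fix a large $L$. By Corollary \ref{cor:transfer} and Lemma \ref{lem:random}, the following hold with probability tending to one. The two diagrams $D_i$ are reduced and $L$-sparse, with $\beta_L(D_i)=o(n)$. The neighborhoods of radius $3L$ of the cut edges are trees. The bridges within distance three of the cut edges have total length $o(n)$.

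In the composite diagram $D$, a connected subgraph that has at most $3L$ vertices and uses a new edge is then a tree. So $D$ is $L$-sparse and has the same short faces as the $D_i$. In particular it is reduced, and Theorem \ref{thm:sparse} gives the first two assertions.

Only the bridges at the cut edges are altered. Hence $\beta_L(D)=o(n)$ and $\Lambda(D)=\Lambda(D_1)+\Lambda(D_2)+o(n)$. Apply Theorem \ref{thm:formula} to all three diagrams and let $L\to\infty$.
\end{proof}

\begin{example}
Let $D$ be alternating, so that every bridge has length one. A block is realized by disks of radius $1/(2\sqrt2)$ centered at the points of $\mathbb Z$ and $\mathbb Z+\frac12(1\pm\sqrt{-1})$. Each of its four tetrahedra has volume $\voct/2$ and has angle $\pi/2$ at its edge $b$. So the angles around each edge $b$ sum to $2\pi$, and all these edges have the same length. As in the proof of Theorem \ref{thm:formula}, we get $\Lambda(D)=2\voct n$. Thus, for reduced alternating $L$-sparse diagrams with $L\to\infty$ and $\beta_L=o(n)$, the upper bound of \cite{ACM} is attained to first order.
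\end{example}

\begin{example}
Green's table \cite{Gr} lists virtual knots up to reversal and the two mirror operations, which generate a group of order eight. As an illustration only, we compare its entries with one eighth of the expression in Theorem \ref{thm:count}.
\begin{center}
\begin{tabular}{||c|c|c||}
\hline
$n$ & Knots in the table & $\frac18e^{-11/8}2^n(2n-1)!/n!$\\
\hline
4 & 108 & 106\\
5 & 2448 & 3058\\
6 & 90235 & 112140\\
\hline
\end{tabular}
\end{center}
\end{example}

\end{document}
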